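\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{future}{Future directions}
\newtheorem*{conventions}{Conventions}

\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
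\newcommand{\ww}{\mathbf{w}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Parliaments of polytopes and determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25; 14J60}

\begin{abstract}
  We give a short proof of the theorem of Di~Rocco, Jabbusch, and Smith that
  characterizes globally generated toric vector bundles by their parliaments
  of polytopes. It replaces compatible bases and local coordinates with the
  weight of one determinant. We also show, by examples on the projective
  plane, that their companion statement equating jet separation with jet
  ampleness and very ampleness is false, and we prove that their condition on
  edges is still sufficient for jet ampleness.
\end{abstract}

\maketitle

\section{Overview of Results}

\noindent
A line bundle on a complete toric variety is globally generated exactly when
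its weight at each fixed point is a vertex of its polytope; see Theorem~6.1.7
in \cite{CLS}. Di~Rocco, Jabbusch, and Smith \cite{DJS} extended this
criterion to equivariant bundles of any rank. The purpose of this note is to
show that, after taking a top exterior power, the general case is hardly more
difficult than the case of rank one.

To state the criterion, let $X$ be a complete toric variety with torus $T$,
character lattice $M$, and fan $\Sigma$, and let $\vv_1, \dotsc, \vv_n$ be the
primitive generators of the rays. Let $\cE$ be a \define{toric vector bundle},
that is, a $T$-equivariant vector bundle on $X$, of rank $r$. For a maximal
cone $\sigma$, the $r$ weights of the fibre over the fixed point $x_\sigma$
form the multiset $\bm{u}(\sigma)$ of \define{associated characters}; we write
$\cc_\sigma \in M$ for their sum. The fibre $E$ over the identity of $T$
carries Klyachko's filtrations $E^i(j)$, which are recalled in
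Section~\ref{sec:background}. A nonzero vector $\ee \in E$ determines the
integers $a_i(\ee) := \max\{ j : \ee \in E^i(j) \}$ and the polytope
\[
  P_\ee := \{ \uu \in M \otimes_\ZZ \RR :
  \langle \uu, \vv_i \rangle \leq a_i(\ee) \text{ for } 1 \leq i \leq n \} \, .
\]

Fix a \define{ground set}, by which we mean any finite set
$G \subset E \setminus \{0\}$ such that each of the finitely many subspaces
$\bigcap_{i=1}^n E^i(j_i)$ is spanned by the elements of $G$ that it contains.
The family $(P_\ee)_{\ee \in G}$ is the \define{parliament of polytopes}.
Algorithm~3.2 in \cite{DJS} builds the matroid of $\cE$ by adjoining vectors
until each of these subspaces is spanned. Its output is therefore one
admissible choice of $G$, and the bases of that matroid are the bases of $E$
contained in $G$.

\begin{theorem}
  \label{thm:main}
  The following conditions are equivalent.
  \begin{enumerate}
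  \item[(a)] The toric vector bundle $\cE$ is globally generated.
  \item[(b)] For each maximal cone $\sigma$, there are a basis
    $\ee_1, \dotsc, \ee_r \in G$ of $E$ and an ordering
    $\uu_1, \dotsc, \uu_r$ of $\bm{u}(\sigma)$ such that $\uu_k$ is a vertex
    of $P_{\ee_k}$ for all $k$.
  \item[(c)] For each maximal cone $\sigma$, there are a basis
    $\ee_1, \dotsc, \ee_r \in G$ of $E$ and points
    $\uu_k \in P_{\ee_k} \cap M$ such that
    $\uu_1 + \dotsb + \uu_r = \cc_\sigma$.
  \end{enumerate}
\end{theorem}

\noindent
For smooth $X$ and the matroid of $\cE$, the equivalence of (a) and (b) is
Theorem~1.2 in \cite{DJS}. Condition (c) isolates the part of (b) that forces
global generation.

The proof in \cite{DJS} finds, inside the matroid, a basis compatible with the
filtrations on $\sigma$. It identifies the fibre over $x_\sigma$ with a sum of
subquotients of $E$, partitions the basis accordingly, computes the support
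functions of its members, and expands sections in local coordinates. We need
none of these steps. The data in (c) give $r$ global sections whose exterior
product has the same weight as a local generator of $\det \cE$, so the product
is itself a local generator. The argument does not use Klyachko's
classification, equivariant splitting on affine charts, matroid theory, or
smoothness.

Several ingredients are inherited. The description of global sections in
Lemma~\ref{lem:sections} is due to Klyachko \cite{Kly} and, in polyhedral
form, to \cite{DJS}. Testing generation at the fixed points is a standard
device that also appears in \cite{DJS}. Reading the filtrations as valuations
or divisors is the viewpoint of \cite{KM1} and \cite{AHW}. Theorem~2.13 in
\cite{KM1} recasts the criterion, on any complete toric variety, as a
convexity property, and \cite{KM2} and \cite{KhM} develop parliaments for
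tropical vector bundles; Remark~6.16 in \cite{KhM} observes that the choice of
matroid does not affect the count of sections. We are not aware of an earlier
proof by determinants.

A second statement, Theorem~1.3 in \cite{DJS}, asserts that for toric vector
bundles on a smooth complete toric variety, separating $\ell$-jets is
equivalent to being $\ell$-jet ample, and separating $1$-jets is equivalent to
being very ample. We do not reprove it, because it is false in higher rank.

\begin{theorem}
  \label{thm:jets}
  For every $\ell \geq 1$, there is a toric vector bundle on $\PP^2$ that
  separates $\ell$-jets but is neither $\ell$-jet ample nor very ample. There
  is also a very ample toric vector bundle on $\PP^2$ that does not separate
  $1$-jets.
\end{theorem}

\noindent
On the positive side, Proposition~\ref{pro:edges} shows that the condition on
edges in Theorem~6.2 of \cite{DJS} does imply $\ell$-jet ampleness. The proof
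of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:background}
and~\ref{sec:generation} and is independent of these results on jets.

\begin{future}
  Theorem~\ref{thm:jets} reopens the problem of recognizing very ampleness
  from the parliament. Our examples have ranks $5$ and $8$, and we have not
  determined the smallest ranks in which such bundles exist.
\end{future}

\begin{conventions}
  We work over $\CC$. Toric varieties are normal, $d := \dim X$, and
  $\PP(\cE)$ parametrizes one-dimensional quotients. The fibre of $\cE$ over a
  closed point $x$ is $\cE(x)$.
\end{conventions}

\section{Background on Eigensections}
\label{sec:background}

\noindent
This section fixes notation and proves the two elementary facts about sections
that we need.

Let $D_i$ be the invariant prime divisor corresponding to $\vv_i$. The
character $\chi^\uu$ has order $\langle \uu, \vv_i \rangle$ along $D_i$; see
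Proposition~4.1.1 in \cite{CLS}. The affine charts $U_\sigma$ of the maximal
cones cover $X$. The point $x_\sigma$ lies in the closure of every orbit in
$U_\sigma$, and it lies on $D_i$ when $\vv_i \in \sigma$; see Theorem~3.2.6 in
\cite{CLS}.

The torus acts on the sections of $\cE$ over an invariant open set by
$(t \cdot s)(x) = t \cdot s(t^{-1}x)$. Like every algebraic representation of
a torus, this space is the direct sum of its weight spaces. An
\define{eigensection} of weight $\uu$ is a section satisfying
$t \cdot s = \chi^\uu(t) \, s$ for all $t \in T$, or equivalently
\begin{equation}
  \label{eq:eigen}
  t \cdot s(x) = \chi^{\uu}(t) \, s(tx) \, .
\end{equation}
Taking $x = x_\sigma$ shows that $s(x_\sigma)$, if nonzero, is a vector of
weight $\uu$. Taking $x = 1$ shows that $s$ is determined by its weight and
its value $\ee := s(1)$. Indeed, over $T$ it is the section
$t \mapsto \chi^{-\uu}(t) \, t \cdot \ee$, which we denote by
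$\ee \otimes \chi^{-\uu}$.

The order of a rational section along $D_i$ is the least order of its
coefficients in a frame at the generic point of $D_i$. Klyachko's subspace
$E^i(j)$ consists of the vectors $\ee \in E$ for which the invariant section
$\ee \otimes \chi^{\mathbf{0}}$ has order at least $j$ along $D_i$. Thus, for
$\ee \neq 0$, we have
\begin{equation}
  \label{eq:order}
  \ord_{D_i} (\ee \otimes \chi^{-\uu})
  = a_i(\ee) - \langle \uu, \vv_i \rangle \, .
\end{equation}
These signs agree with those in \cite{DJS}. There, $\bm{u}(\sigma)$ is
introduced as the multiset of weights of a frame of eigensections over
$U_\sigma$; evaluating the frame at $x_\sigma$ recovers our definition.

Our first lemma is Proposition~1.1 in \cite{DJS}, for an arbitrary ground set.

\begin{lemma}
  \label{lem:sections}
  The sections $\ee \otimes \chi^{-\uu}$, where $\ee \in G$ and
  $\uu \in P_\ee \cap M$, are regular on $X$ and span $H^0(X, \cE)$.
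\end{lemma}

\begin{proof}
  Since $X$ is normal, \eqref{eq:order} shows that a nonzero section
  $\ee \otimes \chi^{-\uu}$ extends to $X$ exactly when $\uu \in P_\ee$, that
  is, when $\ee \in \bigcap_i E^i(\langle \uu, \vv_i \rangle)$. This subspace
  is spanned by elements of $G$, so the listed sections span every weight
  space of $H^0(X, \cE)$.
\end{proof}

\begin{lemma}
  \label{lem:spread}
  Global eigensections that are linearly independent at $x_\sigma$ are
  linearly independent at every point of $U_\sigma$.
\end{lemma}

\begin{proof}
  The locus where they are dependent is closed, and it is invariant by
  \eqref{eq:eigen}. If it met $U_\sigma$, then it would contain $x_\sigma$.
\end{proof}

\section{Global Generation and Determinants}
\label{sec:generation}

\noindent
In this section, we prove the criterion and illustrate condition (c).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
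  Fix a maximal cone $\sigma$.

  (a) $\Rightarrow$ (b). Among the spanning sections of
  Lemma~\ref{lem:sections}, choose $s_k = \ee_k \otimes \chi^{-\uu_k}$, for
  $1 \leq k \leq r$, whose values at $x_\sigma$ form a basis of
  $\cE(x_\sigma)$. These values have weights $\uu_1, \dotsc, \uu_r$, so this
  list is an ordering of $\bm{u}(\sigma)$. By Lemma~\ref{lem:spread}, the
  values $\ee_k = s_k(1)$ form a basis of $E$. As $s_k(x_\sigma) \neq 0$, the
  section $s_k$ has order zero along every $D_i$ through $x_\sigma$. By
  \eqref{eq:order}, the point $\uu_k \in P_{\ee_k}$ therefore satisfies
  $\langle \uu_k, \vv_i \rangle = a_i(\ee_k)$ for all $\vv_i \in \sigma$.
  These $\vv_i$ span a space of dimension $d$, so $\uu_k$ is a vertex.

  (b) $\Rightarrow$ (c). This is the definition of $\cc_\sigma$.

  (c) $\Rightarrow$ (a). The sections $s_k := \ee_k \otimes \chi^{-\uu_k}$ are
  global by Lemma~\ref{lem:sections}. Their product
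  $\omega := s_1 \wedge \dotsb \wedge s_r$ is an eigensection of $\det \cE$ of
  weight $\cc_\sigma$, and
  $\omega(1) = \ee_1 \wedge \dotsb \wedge \ee_r \neq 0$. Since $U_\sigma$ is
  affine, some section of $\det \cE$ over $U_\sigma$ is nonzero at $x_\sigma$,
  and hence so is one of its weight components $\omega'$. The weight of
  $\omega'$ is that of the line $\det \cE(x_\sigma)$, namely $\cc_\sigma$.
  Eigensections of a line bundle with the same weight are proportional,
  because they are determined by their values at $1$. Thus
  $\omega(x_\sigma) \neq 0$, and Lemma~\ref{lem:spread} shows that
  $s_1, \dotsc, s_r$ form a frame over $U_\sigma$. These charts cover $X$, so
  $\cE$ is globally generated.
\end{proof}

With condition (c), a single linear inequality can rule out global generation.

\begin{example}
  The bundle of rank $3$ on $\PP^2$ in Example~4.2 of \cite{DJS} has the
  associated characters $(4,-2)$, $(0,0)$, $(-1,3)$ on the positive quadrant
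  $\sigma$, so $\cc_\sigma = (3,1)$. Its parliament has four nonempty
  polytopes, on which the sum of the two coordinates has maximum values $2$,
  $2$, $-1$, and $-2$. Points from three distinct polytopes thus have total
  coordinate sum at most $3$, and cannot add up to $\cc_\sigma$. Hence this
  bundle is not globally generated. \hfill $\Diamond$
\end{example}

\section{Jets and Very Ampleness}
\label{sec:jets}

\noindent
This last section proves Theorem~\ref{thm:jets} and a sufficient condition for
jet ampleness. From now on, $X$ is smooth.

The bundle $\cE$ is \define{$\ell$-jet ample} if the map
$H^0(X, \cE) \to \bigoplus_{\nu=1}^m \cE / \mm_{x_\nu}^{\ell_\nu} \cE$ is
surjective whenever $x_1, \dotsc, x_m$ are distinct closed points and
$\ell_1, \dotsc, \ell_m$ are positive integers with sum $\ell+1$. It
\define{separates $\ell$-jets} if this holds for $m = 1$, and it is
\define{very ample} if $\cO_{\PP(\cE)}(1)$ is very ample. These notions are
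compared, for general vector bundles, in \cite{BDRS}.

Both of our examples are cokernels of monomial matrices, in the style of
\cite{Kan}. Let $z_0, z_1, z_2$ be the homogeneous coordinates on $\PP^2$, and
write $\cO := \cO_{\PP^2}$. Fix $\ell \geq 1$ and a map
$\alpha \colon \cR \to \cO^{p}$, where $\cR := \bigoplus_{j=1}^q \cO(-b_j)$,
the $b_j$ are positive, and the nonzero entries of $\alpha$ are monomials up
to sign. Set $\cA := \cO(\ell)^{3q}$, and let $\beta \colon \cR \to \cA$ be
the direct sum of the maps
\[
  \bigl( z_0^{\ell+b_j}, z_1^{\ell+b_j}, z_2^{\ell+b_j} \bigr) \colon
  \cO(-b_j) \longrightarrow \cO(\ell)^3 \, .
\]
As $\beta$ is injective on every fibre, the exact sequence
\[
  0 \longrightarrow \cR \xrightarrow{\;(\alpha, \beta)\;} \cO^{p} \oplus \cA
  \longrightarrow \cE \longrightarrow 0
\]
defines a globally generated vector bundle $\cE$ of rank $p + 2q$.

To make $\cE$ toric, join a summand of $\cR$ to a summand of
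$\cO^p \oplus \cA$ when the corresponding matrix entry is nonzero. In both
examples below, the resulting graph is a tree. Given a monomial map between
two line bundles and a linearization of either one, there is a linearization
of the other that makes the map equivariant. Choosing linearizations
successively along the tree makes $(\alpha, \beta)$ equivariant, so its
cokernel is a toric vector bundle.

Let $s_1, \dotsc, s_p \in H^0(\PP^2, \cE)$ be the images of the standard
sections of $\cO^p$. Since $H^1(\PP^2, \cR) = 0$, these sections and the image
of $H^0(\PP^2, \cA)$ span $H^0(\PP^2, \cE)$. The quotient of $\cE$ by the
image of $\cA$ is $\cQ := \coker \alpha$. It follows that
\begin{equation}
  \label{eq:image}
  \text{the image of $H^0(\PP^2, \cE)$ in $H^0(\PP^2, \cQ)$ is spanned by the
    images of $s_1, \dotsc, s_p$.}
\end{equation}

The first example has every jet at each point, but fails to separate two
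points.

\begin{example}
  \label{exa:points}
  Take $p = 1$, $\cR = \cO(-1) \oplus \cO(-2)$, and
  $\alpha = \begin{bmatrix} z_0 & z_1 z_2 \end{bmatrix}$. Then $\cE$ has rank
  $5$, and $\cQ$ is the structure sheaf of the two reduced points
  $x' := [0:1:0]$ and $x'' := [0:0:1]$.

  At any closed point $x$, the stalk of $\cQ$ is spanned over $\CC$ by the
  image of $s_1$. Hence each germ of $\cE$ at $x$ is a constant multiple of
  $s_1$ plus the image of a germ of $\cA$. Because $\cO(\ell)$ separates
  $\ell$-jets, the latter germ agrees modulo $\mm_x^{\ell+1} \cA$ with a
  global section of $\cA$. Thus $\cE$ separates $\ell$-jets.

  By \eqref{eq:image}, the image of $H^0(\PP^2, \cE)$ in
  $H^0(\PP^2, \cQ) = \CC^2$ is the diagonal. The map
  $H^0(\PP^2, \cE) \to \cE(x') \oplus \cE(x'')$ is therefore not surjective,
  so $\cE$ is neither $1$-jet ample nor $\ell$-jet ample. Moreover, the
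  quotients $\cE(x') \to \cQ(x')$ and $\cE(x'') \to \cQ(x'')$ are distinct
  points of $\PP(\cE)$ that induce the same linear functional on
  $H^0(\PP^2, \cE)$. Hence $\cE$ is not very ample. \hfill $\Diamond$
\end{example}

The second example embeds its projective bundle, but misses a first-order jet.

\begin{example}
  \label{exa:tangents}
  Take $\ell = 1$, $p = 2$, $\cR = \cO(-1)^3$, and
  \[
    \alpha = \begin{bmatrix} z_2 & 0 & z_1 \\ 0 & z_1 & -z_2 \end{bmatrix} \, ,
  \]
  so that $\cE$ has rank $8$. At $x := [1:0:0]$, the columns of $\alpha$ give
  three linearly independent elements of $(\mm_x / \mm_x^2)^{\oplus 2}$, so
  $\cQ / \mm_x^2 \cQ$ has dimension $6 - 3 = 3$. By \eqref{eq:image}, the
  image of $H^0(\PP^2, \cE)$ in this quotient of $\cE / \mm_x^2 \cE$ has
  dimension at most $2$. Thus $\cE$ does not separate $1$-jets.

  Since $\cE$ is globally generated, there is a closed embedding
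  \[
    (\pi, \varphi) \colon \PP(\cE) \longrightarrow
    \PP^2 \times \PP \bigl( H^0(\PP^2, \cE) \bigr) \, .
  \]
  The proper map $\varphi$ is a closed embedding provided that each nonempty
  scheme-theoretic fibre $Y$ over a closed point is a reduced point. As $\pi$
  embeds $Y$ in $\PP^2$, it suffices to show that $\pi|_Y$ factors through a
  reduced point. We may trivialize $\cO_{\PP(\cE)}(1)|_Y$ so that every global
  section of $\cE$ restricts to a constant. These constants are not all zero.

  Suppose first that the map $\pi^* \cO(1)|_Y \to \cO_Y$ induced by some
  summand of $\cA$ is nonzero. It sends $z_0, z_1, z_2$ to constants, not all
  zero. It is therefore an isomorphism, and $\pi|_Y$ is the constant morphism
  with these coordinates. Otherwise, the map $\pi^* \cA|_Y \to \cO_Y$ is zero.
  The sections $s_1, s_2$ then restrict to constants
  $(\lambda_1, \lambda_2) \neq (0,0)$, and the columns of $\alpha$ give the
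  equations
  \[
    \lambda_1 z_2 = \lambda_2 z_1 = \lambda_1 z_1 - \lambda_2 z_2 = 0
  \]
  on $Y$. They imply $z_1 = z_2 = 0$ on $Y$, so $\pi|_Y$ factors through the
  reduced point $x$. Hence $\cE$ is very ample. \hfill $\Diamond$
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:jets}]
  Examples~\ref{exa:points} and~\ref{exa:tangents} provide the required
  bundles.
\end{proof}

Long edges in the parliament do guarantee jet ampleness. The hypothesis of the
next result is the polyhedral condition in Theorem~6.2 of \cite{DJS}.

\begin{proposition}
  \label{pro:edges}
  Let $\ell \geq 1$. Suppose that, for each maximal cone $\sigma$, there are
  $\ee_k$ and $\uu_k$ as in Theorem~\ref{thm:main}\,\textup{(b)} with
  $\uu_k - \ell \, \ww_j \in P_{\ee_k}$ for all $j$ and $k$, where
  $\ww_1, \dotsc, \ww_d$ are the primitive generators of $\sigma^\vee$. Then
  $\cE$ is $\ell$-jet ample.
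\end{proposition}

\begin{proof}
  Let $x_1, \dotsc, x_m$ and $\ell_1, \dotsc, \ell_m$ be as in the definition.
  By symmetry and linearity, it suffices to lift each element of
  $\cE / \mm_{x_1}^{\ell_1} \cE$ to a global section that vanishes to order at
  least $\ell_\nu$ at $x_\nu$ for all $\nu \geq 2$. Choose $\sigma$ with
  $x_1 \in U_\sigma$. The functions $y_j := \chi^{\ww_j}$ are coordinates on
  $U_\sigma \cong \CC^d$, and the proof of Theorem~\ref{thm:main} shows that
  the sections $s_k := \ee_k \otimes \chi^{-\uu_k}$ form a frame there.

  The complement of $U_\sigma$ is the union of the $D_i$ with
  $\vv_i \notin \sigma$. For such an index $i$, the integer
  $b := -\min_j \langle \ww_j, \vv_i \rangle$ is positive, and the hypothesis
  and \eqref{eq:order} give $\ord_{D_i}(s_k) \geq \ell b$. If
  $0 \leq a \leq \ell$ and $f \in \CC[y_1, \dotsc, y_d]$ has degree at most
  $\ell - a$, then
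  \[
    \ord_{D_i}(f s_k) \geq \ell b - (\ell - a) b \geq a \, .
  \]
  Hence $f s_k$ is a global section that vanishes to order at least $a$ at
  every point outside $U_\sigma$.

  Let $a$ be the sum of the $\ell_\nu$ with $x_\nu \notin U_\sigma$. For each
  $\nu \geq 2$ with $x_\nu \in U_\sigma$, choose a polynomial $h_\nu$ of
  degree one that vanishes at $x_\nu$ but not at $x_1$, and let $h$ be the
  product of the powers $h_\nu^{\ell_\nu}$. For any polynomial $g$ of degree
  less than $\ell_1$, we have $\deg(gh) \leq \ell - a$. The sections $g h s_k$
  are therefore global and vanish to the required orders at
  $x_2, \dotsc, x_m$. Since $h(x_1) \neq 0$, they span
  $\cE / \mm_{x_1}^{\ell_1} \cE$.
\end{proof}

\begin{remark}
  If a toric line bundle separates $\ell$-jets, then the weights
  $\uu_1 - \ell \, \ww_j$ of its jets at $x_\sigma$ are weights of global
  sections. Proposition~\ref{pro:edges} then applies, and recovers the
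  equivalence for line bundles proved in \cite{DiR}. In higher rank, a global
  eigensection with the same jet as $y_j^\ell s_k$ may also involve
  higher-order multiples of other members of the frame, so $y_j^\ell s_k$
  itself need not be global. The proof of Theorem~6.2 in \cite{DJS} does not
  account for this possibility. Neither of our examples is $1$-jet ample, so
  neither satisfies the hypothesis of Proposition~\ref{pro:edges}. The ``only
  if'' parts of Theorem~6.2 and Corollary~6.7 in \cite{DJS} therefore fail as
  well.
\end{remark}

\begin{remark}
  The conclusion in \cite{DJS} that the ample and globally generated bundle of
  their Example~6.4 is not very ample remains correct. For any toric vector
  bundle $\cE$ and any $\uu \in \bm{u}(\sigma)$, a one-dimensional quotient of
  $\cE(x_\sigma)$ of weight $\uu$ is a fixed point of $\PP(\cE)$. The $1$-jets
  of $\cO_{\PP(\cE)}(1)$ at this point have every $\uu - \ww_j$ among their
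  weights. If $\cE$ is very ample, then Lemma~\ref{lem:sections} places each
  $\uu - \ww_j$ in a polytope of the parliament. In that example, $(-1,0)$ is
  an associated character on the positive quadrant, but $(-1,-1)$ lies in none
  of the polytopes.
\end{remark}

\end{document}
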